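\documentclass[12pt,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle_t}
\begin{document}
\title{Sharp limits on the dynamical Casimir effect for a time-dependent Robin mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study particle creation from a thermal state by a mirror in $1+1$ dimensions whose positive Robin parameter is modulated with arbitrary amplitude, speed and shape. We obtain the exact spectrum and creation rate and optimize them over all periodic modulations. If $\Lambda$ is the ratio of the extreme values of the parameter, the thermal part of the rate never exceeds $(2T/\pi)\ln\Lambda$. Its supremum is $(2T/\pi)[\ln\Lambda-\ln\ln\Lambda+\gamma_E-2+o(1)]$ for large $\Lambda$, where $\gamma_E$ is Euler's constant. We also bound the vacuum rate and find asymptotically sharp limits on the spectrum and on squeezing, which are approached by trains of short pulses.
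\end{abstract}
\maketitle

\section{Introduction}

A quantum field subjected to a changing boundary condition (BC) is in general left with more particles than it had initially. This dynamical Casimir effect (DCE) goes back to Moore, DeWitt, and Fulling and Davies \cite{pioneers}; Ref.~\cite{review} reviews the subject. The boundary need not move. A standard model is a massless scalar field on $x>0$ with the time-dependent Robin BC
\begin{equation}
\phi(0,t)=\gamma(t)\,\partial_x\phi(0,t).
\label{bc}
\end{equation}
Silva and Farina \cite{SF} found its vacuum emission to second order in a small oscillation of $\gamma$. Farina, Silva, Rego and Alves \cite{FSRA} extended the calculation to a thermal state and found that temperature enhances the emission.

Perturbation theory cannot say how large this enhancement can be made, or which modulation is best. We address these questions here. We set $\hbar=c=k_B=1$, take $\gamma$ piecewise continuous, and assume only that
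\begin{equation}
0<a\le\kappa(t)\equiv1/\gamma(t)\le b,\qquad \Lambda\equiv b/a,\qquad \ell\equiv\ln\Lambda .
\end{equation}
We call $\Lambda$ the contrast. Our main results are the bound (\ref{RTbound}) and the optimal value (\ref{main}) of the thermal creation rate. They are accompanied by limits on the vacuum rate, Eq.~(\ref{Rvac}), on the two parts of the spectrum, Eqs.~(\ref{NTbound}) and (\ref{Nvacbound}), and on squeezing, Eq.~(\ref{gain}).

Section~\ref{earlier} surveys earlier work. In Sec.~\ref{robin} we write the Robin reflection as an average over random sampling times. The exact spectrum and rate follow in Sec.~\ref{exact}, and the limits are proved in Sec.~\ref{limits}. Section~\ref{final} collects conclusions and open questions.

\section{Experiments and earlier calculations}
\label{earlier}

Wilson {\it et al.} \cite{Wilson} observed the DCE in a waveguide terminated by a SQUID, following a proposal of Johansson {\it et al.} \cite{Johansson}. Well below the plasma frequency, the SQUID imposes Eq.~(\ref{bc}) with $\kappa$ proportional to its Josephson energy, so $\Lambda$ is the tuning range of the device. Reference~\cite{Johansson} treats weak harmonic drives analytically and stronger ones by numerical truncation of the sideband equations.

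Rego {\it et al.} \cite{Rego} developed the vacuum spectrum as a perturbation series of arbitrary order and evaluated it to fourth order. Doukas and Louko \cite{DL} allowed small modulations of any profile. Corona-Ugalde {\it et al.} \cite{CU} compared several periodic waveforms perturbatively at finite temperature. Bosco {\it et al.} \cite{Bosco} treated large modulations of a Robin cavity numerically.

For other systems, Plunien {\it et al.} \cite{Plunien} found the thermal enhancement in a resonant cavity, Visser \cite{Visser} bounded the Bogoliubov coefficients of a single oscillator under general driving, and Hoeb {\it et al.} \cite{Hoeb} optimized photon production numerically in a driven qubit--cavity model. We know of no earlier limits for Eq.~(\ref{bc}) that hold for all waveforms and amplitudes.

Several of our tools are standard. The reflection law of a time-dependent Robin BC or reactive load is a first-order differential equation (see, e.g., Refs.~\cite{Mirmoosa,kappagamma}), and switched first-order circuits are known to act as sample-and-hold devices \cite{Iizuka}. We also use Wiener's quadratic variation, whose relation to spaces with half a derivative is classical \cite{variation}.

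\section{The Robin mirror as a random sampler}
\label{robin}

Write $\phi=f(t+x)+g(t-x)$ and $g=f-2F$. Then Eq.~(\ref{bc}) becomes $F'=\kappa(f-F)$. Transients decay at least as fast as $e^{-at}$, and the reflected wave is
\begin{equation}
g=Sf=(1-2K)f,\qquad Kf(t)=\int_{-\infty}^t ds\,\kappa(s)\,e^{-\int_s^t\kappa}f(s).
\label{S}
\end{equation}
Solving for $f$ instead gives $S^{-1}=1-2\tilde K$, where $\tilde K$ is the advanced counterpart of $K$.

Introduce an auxiliary Poisson process of ``clicks'' with rate $\kappa(t)$. Let $\tau_t$ be the last click up to time $t$, and $X_t$ the wait until the next one. Then
\begin{equation}
Kf(t)=\E f(\tau_t),\qquad \tilde Kg(t)=\E\, g(t+X_t),
\label{poisson}
\end{equation}
\begin{equation}
e^{-bx}\le\Prob(X_t>x)=e^{-\int_t^{t+x}\kappa}\le e^{-ax}.
\label{tails}
\end{equation}
The same tail bounds hold for $t-\tau_t$.

Until Sec.~\ref{squeezing}, $\kappa$ has period $2\pi/\omega_0$, and $\av{\cdot}$ is the average over a period. Let $X$ denote $X_t$ with $t$ uniformly distributed over a period. After a shift of $t$, its density is
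\begin{equation}
p(x)=\big\langle\kappa(t)\,e^{-\int_{t-x}^t\kappa}\big\rangle_t ,
\label{density}
\end{equation}
which decreases with $x$. Hence $X$ is a mixture of variables uniform on intervals $[0,y]$, with mixing measure $-y\,dp(y)$. This is Khinchine's representation of a monotone density.

With $\omega_m=\omega+m\omega_0$, define sideband amplitudes by
\[
Ke^{-i\omega t}=\sum_mk_m(\omega)e^{-i\omega_mt},\qquad
\tilde Ke^{-i\omega t}=\sum_mc_m(\omega)e^{-i\omega_mt}.
\]
Let $X'$ be the wait, from the same $t$, in an independent copy of the process, and put $Z=|X-X'|$. Equation~(\ref{poisson}) and Parseval's identity give
\begin{equation}
\re c_0=\E\cos\omega X,\qquad \sum_m|c_m|^2=\E\cos\omega Z\le1 .
\label{char}
\end{equation}

For two waves with the same set of sidebands, let $(f_1,f_2)=i\av{f_1^*f_2'}$. Integration by parts shows that
\[
(Sf_1,Sf_2)-(f_1,f_2)=2i\av{F_1'^*(f_2-F_2)-(f_1-F_1)^*F_2'}=0 .
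\]
Applied to plane waves, this conservation law yields
\begin{equation}
\sum_m\omega_m|c_m|^2=\sum_m\omega_m|k_m|^2=\omega\re c_0,\qquad
\omega\,k_{-m}(\omega_m)=\omega_m\,c_m(\omega)^* .
\label{sumrule}
\end{equation}
For any $F=\sum_m F_me^{-i\omega_mt}$ we also have
\begin{equation}
\sum_m|\omega_m||F_m|^2=\frac1\pi\int_0^\infty\frac{du}{u^2}\,D(u),\qquad D(u)=\av{|F(t+u)-F(t)|^2},
\label{half}
\end{equation}
because $\int_0^\infty4\sin^2(\nu u/2)\,du/u^2=\pi|\nu|$.

One family of modulations will establish all our sharp constants. For large $\Lambda$, the \emph{pulse train} of period $L$ has $\kappa=b$ on the intervals $[jL,jL+w]$ and $\kappa=a$ elsewhere, with
\begin{equation}
aL=1/\ell,\qquad bw=\ell,\qquad\text{so that}\quad L/w=\Lambda/\ell^2 .
\label{train}
\end{equation}
Suppose that $|f|\le H$ and that $f$ varies by at most $\eta$ during each pulse. For $t$ between pulses, $\tau_t$ lies in the latest pulse with probability at least $e^{-aL}(1-e^{-bw})\ge1-2/\ell$. Therefore
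\begin{equation}
|Kf(t)-f(jL)|\le\eta+4H/\ell,\qquad jL+w\le t\le(j+1)L .
\label{hold}
\end{equation}
Suppose also that $f$ acquires a fixed phase in each period, and let $d=|f(L)-f(0)|$. For $w<u<L$, the interval $[t,t+u]$ contains a whole pulse for a fraction $(u-w)/L$ of the times $t$. Equations (\ref{half}) and (\ref{hold}) then give, for $F=Kf$,
\begin{equation}
\sum_m|\omega_m||F_m|^2\ge\frac{(d-2\eta-8H/\ell)_+^2}{\pi L}\,(\ell-2\ln\ell-1),
\label{jump}
\end{equation}
where $y_+=\max(y,0)$. The train is symmetric under time reversal, so it has $|c_m|=|k_m|$.

\section{Spectrum and creation rate at any amplitude}
\label{exact}

Expand $f(t)=\int_0^\infty d\omega\,(4\pi\omega)^{-1/2}[\hat a_{\rm in}(\omega)e^{-i\omega t}+{\rm h.c.}]$, and likewise $g$ in terms of $\hat a_{\rm out}$. With the convention $\hat a(-\omega)=\hat a^\dagger(\omega)$, Eqs.~(\ref{S}) and (\ref{sumrule}) give the Bogoliubov transformation
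\begin{equation}
\hat a_{\rm out}(\omega)=\sum_m\sgn(\omega_m)\sqrt{|\omega_m|/\omega}\;(\delta_{m0}-2c_m^*)\,\hat a_{\rm in}(\omega_m),\qquad\omega>0 .
\end{equation}
Let the incoming state be thermal, with $\bar n(\omega)=1/(e^{\omega/T}-1)$, and note that $\bar n(-\omega)=-1-\bar n(\omega)$. The mean outgoing occupation number is $\sum_m(\omega_m/\omega)|\delta_{m0}-2c_m|^2\bar n(\omega_m)$, and the coefficients add up to one by Eq.~(\ref{sumrule}). After the Planck term is removed, the number of particles per unit time and frequency is $\mathcal N/2\pi$, where
\begin{equation}
\mathcal N(\omega)=\frac4\omega\sum_{m\ne0}\omega_m|c_m|^2\,[\bar n(\omega_m)-\bar n(\omega)]=\mathcal N_{\rm vac}+\mathcal N_T .
\label{N}
\end{equation}
The vacuum and thermal parts are
\begin{align}
\mathcal N_{\rm vac}&=\frac4\omega\sum_{\omega_m<0}|\omega_m||c_m|^2=\frac2\omega\sum_m|\omega_m||c_m|^2-2\re c_0,\label{Nvac}\\
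\mathcal N_T&=\frac4\omega\sum_m|\omega_m|\,\bar n(|\omega_m|)\,|c_m|^2-4\bar n(\omega)\re c_0 .\label{NT}
\end{align}
Terms with $\omega_m=0$ are defined by continuity.

As a check, take $\gamma=\gamma_0+\epsilon_0\cos\omega_0t$. The function $F=\tilde Ke^{-i\omega t}$ obeys $F-\gamma F'=e^{-i\omega t}$. To lowest order, $|c_{\pm1}|^2=\epsilon_0^2\omega^2/[4(1+\gamma_0^2\omega^2)(1+\gamma_0^2\omega_{\pm1}^2)]$, and so
\begin{equation}
\mathcal N\simeq\epsilon_0^2\sum_\pm\rho(\omega)\rho(\omega\pm\omega_0)\,[\bar n(\omega\pm\omega_0)-\bar n(\omega)],\qquad\rho(\nu)=\frac{\nu}{1+\gamma_0^2\nu^2}.
\label{weak}
\end{equation}
At $T=0$ this is the spectrum of Ref.~\cite{SF}. For $\omega<\omega_0$, the term containing $\bar n(\omega_0-\omega)$ is the thermal correction of Ref.~\cite{FSRA}. The terms in $\bar n(\omega)$ and $\bar n(\omega+\omega_0)$ are absent there, although they are of the same order. The upper sideband is included in Refs.~\cite{Johansson,CU}.

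We now turn to the rate $R=\int_0^\infty\mathcal N\,d\omega/2\pi=R_{\rm vac}+R_T$. Define a positive measure $\mu$ on pairs consisting of an outgoing frequency $\omega>0$ and a signed incoming frequency $\nu$:
\begin{align}
\int\Phi(\omega,\nu)\,d\mu&=\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\sum_{m\ne0}|\omega_m||c_m(\omega)|^2\,\Phi(\omega,\omega_m)\nonumber\\
&=\frac2\pi\int_0^\infty\frac{d\nu}{\nu}\sum_{m\ne0}|\nu_m||k_m(\nu)|^2\,\Phi(|\nu_m|,\nu\sgn\nu_m).
\label{mu}
\end{align}
The second form follows from the last relation in Eq.~(\ref{sumrule}) and from $k_{-m}(-\nu)=k_m(\nu)^*$.

For $f=e^{-i\nu t}$ and $F=Kf$ we have $|F-f|\le\min(2,\nu/a)$ and $|F'|\le b|F-f|$. The Cauchy--Schwarz inequality then gives $\sum_{m\neq0}|\nu_m||k_m|^2\le b\min(4,\nu^2/a^2)$, and similarly for $c_m$. Thus $1/\omega$ and $1/|\nu|$ are $\mu$-integrable. Whenever the integrals converge absolutely, Eq.~(\ref{sumrule}) gives
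\begin{equation}
\int\varphi(\omega)\sgn\nu\,d\mu=\int\varphi(|\nu|)\sgn\nu\,d\mu=\frac2\pi\int_0^\infty\varphi(\omega)\,(\re c_0-|c_0|^2)\,d\omega .
\label{balance}
\end{equation}
Integrating Eq.~(\ref{N}) and using this identity with $\varphi=\bar n$, we obtain
\begin{equation}
R_{\rm vac}=\int_{\nu<0}d\mu,\qquad
R_T=\int[\bar n(|\nu|)-\bar n(\omega)\sgn\nu]\,d\mu=2\int_{\nu<0}\bar n(|\nu|)\,d\mu .
\label{rates}
\end{equation}
In particular, $R_T$ is nonnegative and nondecreasing in $T$ for every modulation.

\section{Limits for arbitrary modulations}
\label{limits}

\subsection{The thermal rate}

The quantity $|\nu|\bar n(|\nu|)/T$ increases to $1$ as $|\nu|/T\to0$. Equation (\ref{balance}) with $\varphi=1/\omega$, followed by Eq.~(\ref{char}), therefore gives
\[
R_T\le2T\int_{\nu<0}\frac{d\mu}{|\nu|}=T\int\Big(\frac1{|\nu|}-\frac{\sgn\nu}{\omega}\Big)d\mu
=\frac{2T}\pi\int_0^\infty\frac{d\omega}\omega\,\E(\cos\omega Z-\cos\omega X).
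\]
Cut off at $\Omega$, the last integral equals $\E\int_Z^X(1-\cos\Omega r)\,dr/r$. The inner integral is bounded by $2|\ln(X/Z)|$ and tends to $\ln(X/Z)$.

Let $t_*=t+\min(X,X')$ be the first click of the two processes. By the independence of Poisson increments, $Z$ given $t_*$ is distributed as $X_{t_*}$. Hence both $X$ and $Z$ obey the tail bounds (\ref{tails}), and dominated convergence yields
\begin{equation}
R_T\le\frac{2T}{\pi}J,\qquad J=\E\ln X-\E\ln Z .
\label{J}
\end{equation}
The rescaling $\kappa(t)\to\theta\kappa(\theta t)$ preserves $\Lambda$ and $J$ and multiplies all frequencies by $\theta$. By monotone convergence, Eq.~(\ref{J}) becomes an equality as $\theta\to0$. At any fixed $T>0$ and given contrast, therefore, $\sup R_T=(2T/\pi)\sup J$.

An exponential variable of rate $r$ has mean logarithm $-\ln r-\gamma_E$. Also, for positive variables,
\begin{equation}
\E\ln Y_1-\E\ln Y_2=\int_0^\infty[\Prob(Y_1>x)-\Prob(Y_2>x)]\,\frac{dx}x .
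\label{logs}
\end{equation}
The tail bounds give $\E\ln X\le-\ln a-\gamma_E$ and $\E\ln Z\ge-\ln b-\gamma_E$. Thus, for every periodic modulation and every temperature,
\begin{equation}
0\le R_T\le\frac{2T}{\pi}\ln\Lambda .
\label{RTbound}
\end{equation}

We next determine $\sup J$ up to a term that vanishes as $\Lambda\to\infty$. Choose units with $a=1$ and $b=\Lambda$.

\emph{Upper estimate.} Put $q=\E(1-e^{-X})$. Given $t$, the variable $X'$ is independent of $X$ and satisfies $\Prob(X'<y)\ge1-e^{-y}$. Consequently
\[
\Prob(Z>x)=2\Prob(X'<X-x)\ge2\E\big[1-e^{-(X-x)_+}\big]\ge2q-2x .
\]
Since $\Prob(Z>x)\ge e^{-\Lambda x}$ for all $x$, we may keep just part of the integral (\ref{logs}):
\[
\E\ln Z+\ell+\gamma_E\ge\int_{\ell/\Lambda}^{1/\ell}(2q-2x-e^{-\Lambda x})\frac{dx}x\ge2q\ell'-\frac3\ell,\qquad\ell'=\ell-2\ln\ell .
\]
Adding the nonnegative quantity $(1-\E X)/\ell$ to the resulting bound on $J$, we find
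\[
J\le\ell+\gamma_E+\frac4\ell+\E\Big[\ln X-2\ell'(1-e^{-X})-\frac X\ell\Big].
\]
By the remark after Eq.~(\ref{density}), it suffices to bound the last expectation for $X$ uniform on $[0,y]$. It then equals
\[
\Psi(y)=\ln y-1-2\ell'\chi(y)-\frac y{2\ell},\qquad\chi(y)=1-\frac{1-e^{-y}}y ,
\]
where $\chi$ is increasing and $2\chi(y)\ge y(1-y)$. We use $\ln y-ry\le-\ln r-1$ in two ranges. For $y\le\ell^{-1/2}$,
\[
\Psi(y)\le-\ln[\ell'(1-\ell^{-1/2})]-2=-\ln\ell-2+o(1).
\]
For $y>\ell^{-1/2}$ we have $\Psi(y)\le\ln(2\ell)-2-2\ell'\chi(\ell^{-1/2})$, which behaves as $-\sqrt\ell$ and is smaller. Hence $J\le\ell-\ln\ell+\gamma_E-2+o(1)$, uniformly in the modulation.

\emph{Lower estimate.} Take the pulse train, which now has $L=1/\ell$ and $w=\ell/\Lambda$. The function $\lambda(t)=\E\ln X_t$ satisfies $0\le\lambda+\ell+\gamma_E\le\ell$. The pulses fill a fraction $\ell^2/\Lambda$ of the time, so starting times inside them contribute $o(1)$ to $J$.

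Let $t$ lie between pulses, at a distance $r$ before the next one. Then $\Prob(X_t>x)=e^{-x}$ for $x<r$, and Eq.~(\ref{logs}) gives $\lambda(t)\ge\ln r-r$. Averaging over $r$,
\[
\E\ln X\ge-\ln\ell-1-o(1).
\]
Next, $\E\ln Z=\E\lambda(t_*)$. If $t_*$ lies in the first half of a pulse, the tail of $X_{t_*}$ equals $e^{-\Lambda x}$ up to $x=w/2$ and is at most $\Lambda^{-1/2}e^{-(x-w/2)}$ afterwards. In that case $\lambda(t_*)+\ell+\gamma_E=O(\ell\Lambda^{-1/2})$. The probability that $t_*$ misses the first half of the next pulse is at most $2r+1/\Lambda$, and its average is at most $1/\ell+1/\Lambda$. Therefore
\[
\E\ln Z+\ell+\gamma_E\le1+o(1).
\]

Subtracting, we get $J\ge\ell-\ln\ell+\gamma_E-2-o(1)$, which matches the upper estimate. For every $T>0$, the supremum over all periodic modulations of contrast at most $\Lambda$ is thus
\begin{equation}
\boxed{\;\sup R_T=\frac{2T}{\pi}\Big[\ln\Lambda-\ln\ln\Lambda+\gamma_E-2+o(1)\Big]\;}
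\label{main}
\end{equation}
as $\Lambda\to\infty$, with the $o(1)$ independent of $T$.

\subsection{The vacuum rate}

Plancherel's theorem, applied to the density of $X_t$ and averaged over $t$, gives
\[
\frac2\pi\int_0^\infty\sum_m|c_m|^2d\omega=\av{\kappa^2z},\qquad z(t)=2\int_{-\infty}^te^{-2\int_s^t\kappa}\,ds .
\]
So $\omega/|\nu|$ is $\mu$-integrable. Time reversal exchanges $|c_m|$ and $|k_m|$, so $|\nu|/\omega$ is integrable too, and $\mu$ is finite. Fourier inversion of the monotone density (\ref{density}) gives $(2/\pi)\int_0^\infty\re c_0\,d\omega=p(0^+)=\av\kappa$. By Eq.~(\ref{balance}) with $\varphi=1$,
\[
I\equiv\int\Big(\frac\omega{|\nu|}-\sgn\nu\Big)d\mu=\av{\kappa(\kappa z-1)} .
\]
Since $z'=2(1-\kappa z)$, the product of $\kappa z-1$ with any continuous function of $z$ averages to zero. Hence $I=\av{(\kappa z-1)(\kappa-a-b+1/z)}$. The quantity being averaged is convex in $\kappa$. At both $\kappa=a$ and $\kappa=b$ it equals $a+b-abz-1/z$, which is at most $(\sqrt b-\sqrt a)^2$.

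The same bound, applied to $\kappa(-t)$, holds for $\int(|\nu|/\omega-\sgn\nu)\,d\mu$. The sum of the two integrands is nonnegative, and is at least $4$ where $\nu<0$. Therefore
\begin{equation}
R_{\rm vac}\le\tfrac12\big(\sqrt b-\sqrt a\big)^2 .
\label{Rvac}
\end{equation}

This is optimal up to a numerical factor for all $a$ and $b$. Indeed, take the sinusoidal drive with $\omega_0=1/\gamma_0$. Equation~(\ref{weak}) and Fatou's lemma provide constants $C>0$ and $0<\varepsilon\le1/2$ such that $R_{\rm vac}\ge C\epsilon_0^2/\gamma_0^3$ whenever $\epsilon_0/\gamma_0\le\varepsilon$. Choose $\gamma_0-\epsilon_0=1/b$ and $\epsilon_0/\gamma_0=\varepsilon(1-a/b)$. Then $a\le\kappa\le b$ and $R_{\rm vac}\ge\frac12C\varepsilon^2(\sqrt b-\sqrt a)^2$.

\subsection{The spectral distribution}

Two numerical constants enter:
\[
\sigma=\max_{x>0}\Big(-\frac{\sin x}x\Big)\simeq0.2172,\qquad\alpha=\max_{x>0}\frac{\sin^2x}x\simeq0.7246 .
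\]
Because $X$ is a mixture of uniform variables, $\re c_0\ge-\sigma$. Using $|\nu|\bar n(|\nu|)\le T$ and Eq.~(\ref{char}) in Eq.~(\ref{NT}), we obtain
\begin{equation}
\mathcal N_T(\omega)\le\frac{4T}\omega+4\sigma\,\bar n(\omega),
\label{NTbound}
\end{equation}
whatever the contrast.

To test this bound, let $\Lambda\to\infty$ in the pulse train at fixed $L$. By Eq.~(\ref{hold}), $Ke^{-i\omega t}$ tends in mean square to the step function equal to $e^{-i\omega jL}$ on $(jL,jL+L)$. Therefore
\[
\re c_0\to\frac{\sin\omega L}{\omega L},\qquad|c_m|^2\to\frac{\sin^2(\omega_mL/2)}{(\omega_mL/2)^2},\qquad\sum_m|c_m|^2\to1 .
\]
As $\omega L\to2\pi$, all the weight goes to $\omega_{-1}\to0$, and $\mathcal N_T\to4T/\omega$. Thus $\sup\mathcal N_T\ge4T/\omega$ for all $\omega$ and $T$. If instead $\sin(\omega L)/\omega L=-\sigma$ and $T/\omega\to\infty$, then $\omega\mathcal N_T/T\to4+4\sigma$.

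So Eq.~(\ref{NTbound}) is asymptotically sharp both for $\omega\gg T$ and for $\omega\ll T$. In particular, the thermal energy per outgoing mode, $\omega(\bar n+\mathcal N_T)$, is at most $(5+4\sigma)T\simeq5.87\,T$, and this constant cannot be lowered.

For the vacuum part, apply Eq.~(\ref{half}) to $F(t)=\E e^{-i\omega s_t}$, where $s_t=t+X_t$. The times $s_t$ and $s_{t+u}$ differ only if a click occurs in $(t,t+u]$, which has probability at most $\min(1,bu)$. Moreover, $|e^{-i\omega s}-e^{-i\omega s'}|^2\le2\alpha\omega|s-s'|$, and periodicity gives $\av{\E(s_{t+u}-s_t)}=u$. By the Cauchy--Schwarz inequality,
\[
D(u)\le2\alpha\omega u\min(1,bu).
\]
We use this for $u<1/\omega$, and $D\le4$ for larger $u$. Since $(4\alpha+8)/\pi+2\sigma<4$, Eq.~(\ref{Nvac}) yields
\begin{equation}
\mathcal N_{\rm vac}(\omega)\le\frac{4\alpha}\pi\Big(\ln\frac b\omega\Big)_++4 .
\label{Nvacbound}
\end{equation}

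The coefficient $4\alpha/\pi\simeq0.923$ is optimal. Take the pulse train for which $x=\omega L/2$ maximizes $\sin^2x/x$. Equation~(\ref{jump}) with $H=1$, $\eta=\omega w$ and $d=2\sin x$ gives $\mathcal N_{\rm vac}\ge(4\alpha/\pi)\,\ell\,[1-o(1)]$, while $\ln(b/\omega)\sim\ell$.

\subsection{Squeezing}
\label{squeezing}

Here $\kappa$ need not be periodic. For real functions on the line, let $\|\cdot\|_2$ be the $L^2$ norm and put
\[
\|f\|^2=\int\frac{d\nu}{2\pi}|\nu||\hat f(\nu)|^2=\frac1\pi\int_0^\infty\frac{du}{u^2}\Delta_f(u),\qquad\Delta_f(u)=\|f(\cdot+u)-f\|_2^2 .
\]
The quadrature $\int hf'dt$ has variance $\|h\|^2/4$ in the vacuum, and a larger variance in a thermal state. The conservation law of Sec.~\ref{robin} also holds on the line, and gives $\int hg'dt=\int(S^{-1}h)f'dt$. Every outgoing quadrature therefore has at least $\|S\|^{-2}$ times its vacuum variance, where $\|S\|$ is the operator norm. At $T=0$ this factor is the infimum.

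Let $V(f)^2=\sup\sum_j|f(t_{j+1})-f(t_j)|^2$, the supremum being over finite increasing sequences. The key fact is that sampling, $f\mapsto f(\tau_t)$, cannot increase $V$. Write $\osc$ for the difference between the supremum and the infimum. Dividing the line into intervals of length $u$ and integrating over their offset shows that
\begin{equation}
\Delta_f(u)\le\int\osc(f;[t-u,t])^2\,dt\le uV(f)^2 .
\label{osc}
\end{equation}

By density, take $f$ smooth and rapidly decreasing. Split it as $f_1+f_2+f_3$, with frequencies in $|\nu|<a$, $a\le|\nu|\le b$ and $|\nu|>b$. We show that $F_i=Kf_i$ obeys
\begin{equation}
\Delta_{F_i}(u)\le B_i^2\,u\min(1,bu)\quad(u\le1/a),\qquad\|F_i-f_i\|_2^2\le B_i^2/a,
\label{two}
\end{equation}
with $B_1^2=2\|f_1\|^2$, $B_2^2=(4/\pi)(\ell+5)\|f_2\|^2$ and $B_3^2=4\|f_3\|^2$. The Cauchy--Schwarz argument of the previous subsection, combined with Eq.~(\ref{osc}), gives
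\begin{equation}
\Delta_{F_i}(u)\le u\min(1,bu)\,\E\,V(f_i\circ\tau)^2 .
\label{sample}
\end{equation}

\emph{Low frequencies.} Here $\|f_1'\|_2^2\le a\|f_1\|^2$, and
\[
F_1(t+u)-F_1(t)=\int f_1'(s)\,\Prob(\tau_t<s\le\tau_{t+u})\,ds .
\]
The integral of this kernel over $t$ is $u$. Its integral over $s$ is $\E(\tau_{t+u}-\tau_t)\le\min(1,bu)(u+1/a)$. The Schur test gives the first inequality in Eq.~(\ref{two}). The second follows from $f_1-F_1=\int_{-\infty}^te^{-\int_s^t\kappa}f_1'(s)\,ds$, whose $L^2$ norm is at most $\|f_1'\|_2/a$.

\emph{High frequencies.} Here $\int\kappa f_3^2\le\|f_3\|^2$. The quantity $V(f_3\circ\tau)^2$ is at most four times the sum of $f_3^2$ over the clicks, and that sum has mean $\int\kappa f_3^2$. Equation~(\ref{sample}) gives the first inequality. Also $\int\kappa(f_3-F_3)F_3=\int F_3'F_3=0$. Hence $\int\kappa(f_3-F_3)^2\le\int\kappa f_3^2$, which gives the second.

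\emph{Middle frequencies.} The tail bound on $t-\tau_t$ and Eq.~(\ref{osc}) give
\[
\|F_2-f_2\|_2^2\le\int_0^\infty ae^{-au}\,uV(f_2)^2\,du=V(f_2)^2/a .
\]
In view of Eq.~(\ref{sample}), it remains to prove that $V(f_2)\le B_2$. Let $h$ equal $h_j$ on $(t_j,t_{j+1})$ and vanish elsewhere, with $\sum_j h_j^2=1$. Then $V(h)^2\le4$, so $\Delta_h(u)\le4u$. If $Ph$ is the part of $h$ in the middle band,
\[
\sum_jh_j[f_2(t_{j+1})-f_2(t_j)]=\int hf_2'\,dt\le\|Ph\|\,\|f_2\| .
\]
For $a\le|\nu|\le b$ we have
\begin{align*}
\pi|\nu|&\le\int_{1/b}^{1/a}4\sin^2\frac{\nu u}2\,\frac{du}{u^2}+\frac{\nu^2}b+4a\\
&\le\int_{1/b}^{1/a}4\sin^2\frac{\nu u}2\,\frac{du}{u^2}+\int_0^\infty4\sin^2\frac{\nu u}2\,\big(b^2e^{-bu}+4a^2e^{-au}\big)\,du ,
\end{align*}
because $\int_0^\infty re^{-ru}\,4\sin^2(\nu u/2)\,du=2\nu^2/(r^2+\nu^2)$. Integrating against $|\hat h|^2d\nu/2\pi$ and using $\Delta_h\le4u$ gives $\pi\|Ph\|^2\le4\ell+20$. Taking the supremum over $h$ proves $V(f_2)\le B_2$.

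By the triangle inequality, $F=Kf$ obeys Eq.~(\ref{two}) with $B=B_1+B_2+B_3$. The three pieces are orthogonal, so
\[
B^2\le\Big[6+\frac4\pi(\ell+5)\Big]\|f\|^2\le\frac4\pi(\ell+10)\|f\|^2 .
\]
For $u>1/a$ we use $\Delta_F\le2\Delta_f+8B^2/a$. Integration over all $u$ then gives
\[
\|Kf\|^2\le\frac{B^2}\pi(\ell+9)+2\|f\|^2\le\frac4{\pi^2}(\ell+10)^2\|f\|^2 .
\]
Since $S=1-2K$, every modulation satisfies
\begin{equation}
\|S\|\le\frac4\pi\,(\ln\Lambda+11).
\label{gain}
\end{equation}

The coefficient $4/\pi$ is optimal. Send onto the pulse train the wave
\[
f(t)=\sum_{j\ {\rm odd},\ 1\le j\le L/w}\frac1j\cos\frac{j\pi t}L .
\]
It has $H=f(0)\sim\ell/2$, $d=2H$ and $\eta\le\pi$, and for it the sum in Eq.~(\ref{half}) equals $\pi H/2L$. By Eq.~(\ref{jump}), the sum for $Kf$ is at least $(4H^2\ell/\pi L)[1-o(1)]$. The ratio of the two is at least $(2\ell/\pi)^2[1-o(1)]$.

Now multiply $f$ by a real envelope of small bandwidth. The squared norms of this packet and of its image are weighted integrals of the corresponding sums for $e^{-i\theta t}f$. Letting the bandwidth vanish, Fatou's lemma shows that the same ratio bounds $\|K\|^2$ from below. Hence $\sup\|S\|\sim(4/\pi)\ln\Lambda$. At $T=0$ the smallest attainable variance is asymptotically $\pi^2/(16\ln^2\Lambda)$ times the vacuum value.

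\section{Final remarks and open questions}
\label{final}

The thermal enhancement found perturbatively in Ref.~\cite{FSRA} persists at every amplitude, but it is limited. Combining Eqs.~(\ref{RTbound}) and (\ref{Rvac}), every periodic modulation obeys
\[
R\le\frac12\big(\gamma_{\min}^{-1/2}-\gamma_{\max}^{-1/2}\big)^2+\frac{2T}\pi\ln\frac{\gamma_{\max}}{\gamma_{\min}},
\]
however large the effective velocity $|\dot\gamma|$ may be. The optimal thermal rate and the optimal gain $\|S\|$ grow only logarithmically with the contrast, and the thermal energy per mode stays below $5.87\,T$. The asymptotically best strategy keeps the mirror near the Neumann limit and switches it briefly toward the Dirichlet limit at regular intervals.

Some constants remain undetermined. We have not found the best prefactor in Eq.~(\ref{Rvac}), nor the optimal waveforms at finite contrast. For $\omega$ comparable to $T$, the supremum of $\mathcal N_T$ is located only within an interval of width $4\sigma\bar n(\omega)$. Finally, our results concern the ideal BC (\ref{bc}). The capacitance of a SQUID adds a second time derivative \cite{Johansson}, which matters for short pulses and can destroy the positivity of the kernel in Eq.~(\ref{S}). Finding the corresponding limits for that BC is a natural next problem.

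\end{document}
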